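\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\exc}{exc}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\CC{\mathbf{C}}
\def\O{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The best codes of given dimension from algebraic surfaces}
\author{Claude}
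\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine how large the minimum distance of a code of fixed
  dimension $k\geq 7$ from an algebraic surface can be. For any
  geometrically integral surface of bounded degree over a finite field
  $\F_q$ of large characteristic, the code of hyperplane sections, of
  length $n$, has minimum distance at most
  $(1-1/q)n-(2(k-6)-o(1))\sqrt q$. We construct codes attaining this
  bound for every $k\equiv 1 \bmod 6$, from blowups of the degree $6$
  del Pezzo surface with Picard rank one. We also prove that the
  corresponding constant grows at least linearly with $k$ for smooth
  varieties of any even dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article asks which algebraic surfaces give the best codes. A set
$\cP$ of $n$ points spanning $\P^{k-1}(\F_q)$ defines a code of length
$n$ and dimension $k$, by evaluation of linear forms. Its minimum
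distance is
\[
  d_{\min}=\Bigl(1-\frac1q\Bigr)n-\exc(\cP),\qquad\text{where}\quad
  \exc(\cP):=\max_{L}\ \sharp(\cP\cap L)-\frac nq
\]
and $L$ runs over the rational hyperplanes. We call $\exc(\cP)$ the
\emph{excess} of $\cP$. It essentially measures how far the code is
from the Plotkin bound.

Let $\cP$ be the set of rational points of a surface, so that $n$ is
about $q^2$. A hyperplane section with two geometrically integral
components defined over $\F_q$ gives an excess of order $q$. Zarzar
\cite{zarzar} proposed to rule out such sections by using surfaces with
small Picard rank. If all sections are irreducible, the Weil bound
gives an excess of order $\sqrt q$. For large $q$ this is better than
the bound $O(\sqrt{kq\log q})$ obtained from a random choice of $\cP$,
and the quality of a surface is measured by the constant in front of
$\sqrt q$.

Blache, Couvreur, Hallouin, Madore, Nardi, Rambaud and Randriam
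\cite{bchmnrr} obtained the constant $2$ in dimensions $5$, $6$ and $7$
from del Pezzo surfaces with Picard rank one, and some of their codes
beat the best ones known at the time. It is natural to ask what the
best constant is in higher dimension, and whether some other surface,
possibly singular or of large Picard rank, could do much better.

\subsection{Our contribution}
Our main result is an upper bound on the minimum distance. It makes no
assumption on the singularities, the Picard rank or the Kodaira
dimension of the surface, nor on the completeness of the linear system.
It also allows one to puncture or lengthen the code.

\begin{theorem}\label{main}
  Let $k\geq 7$, $D\geq 1$ and $\varepsilon>0$. There exist $p_0$ and
  $\eta>0$ with the following property. Let $\F_q$ have characteristic
  at least $p_0$, let $S\subset\P^{k-1}$ be a geometrically integral
  surface of degree at most $D$ over $\F_q$, and let
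  $\cP\subset\P^{k-1}(\F_q)$ differ from $S(\F_q)$ in at most
  $\eta q^2$ points. Then
  \[
    \exc(\cP)\geq \bigl(2(k-6)-\varepsilon\bigr)\sqrt q .
  \]
\end{theorem}

In the other direction, we show that each of the del Pezzo surfaces of
\cite{bchmnrr} starts an infinite series of codes, in any
characteristic.

\begin{theorem}\label{codes}
  There is an absolute constant $q_0$ with the following property. Let
  $q\geq q_0$, let $Y$ be a del Pezzo surface of degree
  $3\leq d\leq 6$ with Picard rank one over $\F_q$, and let $a$ be an
  integer with $1\leq a<\sqrt q-1$. Then a linear subsystem of
  $|-aK_Y|$, evaluated at the $n=q^2+O(q)$ rational points outside a
  smooth anticanonical curve, gives a code with
  \[
    k=da+1,\qquad d_{\min}\geq n-q-1-(k-d)\lfloor 2\sqrt q\rfloor .
  \]
\end{theorem}

Denote by $c_k$ the infimum of $\liminf \exc(\cP)/\sqrt q$ over all
sequences $(q,S,\cP)$ in which the characteristic tends to infinity,
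the geometrically integral surfaces $S\subset\P^{k-1}$ have bounded
degree, and $\cP$ differs from $S(\F_q)$ in $o(q^2)$ points.

\begin{corollary}\label{constant}
  For any $k\geq 7$ we have $2(k-6)\leq c_k\leq 2(k-1)$. If
  $k\equiv 1\bmod 6$, then $c_k=2(k-6)$.
\end{corollary}

In particular, the codes of dimension $7$ in \cite{bchmnrr} are optimal
in this sense, and no surface keeps their constant in dimension $8$.
Varieties of higher even dimension cannot avoid a linear growth either.

\begin{theorem}\label{higher}
  Let $m\geq 2$ be even, and fix $k$, $D$ and $\varepsilon>0$. Let
  $X\subset\P^{k-1}$ be a smooth geometrically integral variety of
  dimension $m$ and degree at most $D$ over $\F_q$. If the
  characteristic is large enough, then
  \[
    \exc(X(\F_q))\geq\Bigl(\frac{2k}{m+1}-3-\varepsilon\Bigr)q^{(m-1)/2}.
  \]
\end{theorem}

The proof of Theorem~\ref{main} rests on a dichotomy. Either the
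surface is covered by a pencil of curves, defined over the ground
field, each of which lies in two hyperplanes, and then the excess is at
least of order $q$. Or the variable part of the Jacobian of a
hyperplane section has dimension at least $k-6$ and full symplectic
monodromy, and then some sections almost reach the Weil bound for this
part.

These results concern fixed dimension and large fields. We do not make
$p_0$ explicit, we prove no upper bound in small characteristic, and we
leave open the exact value of $c_k$ for $k\not\equiv 1\bmod 6$.

\subsection{Related works}
Lower bounds on the minimum distance in terms of the Picard rank or of
the genera of curves on the surface are given in
\cite{zarzar,vz,ls,abhp}. The closest work is that of Little and
Schenck \cite{ls}. They prove that
$n-d_{\min}\leq q+1+g\lfloor2\sqrt q\rfloor$ when the hyperplane
sections have genus $g$ and generate the N\'eron--Severi group. They
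also give experimental evidence that a large sectional genus harms the
code. Theorem~\ref{main} provides a converse to their bound; we know of
no earlier upper bound of this kind valid for all surfaces. Blowing up
closed points of high degree to obtain good codes is an idea of
Couvreur \cite{couv}, and singular del Pezzo surfaces are used in
\cite{bh}. The different problem of long codes over a fixed field is
studied in \cite{clp,maeda}.

Over an algebraically closed field, the classical bound for a surface
which is not a scroll is of the form $k\leq 3g+O(1)$, see \cite{hart}.
Our Theorem~\ref{genus} is an arithmetic counterpart with slope one.
The monodromy of hyperplane sections of a smooth variety is determined
in \cite{weil2}, and the endomorphisms of the Jacobian of a general
curve in a linear system are studied by Ciliberto and van der Geer
\cite{cvdg}. We give a direct proof of the statement needed here for
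singular surfaces. The use of moments to recognize a monodromy group,
which appears in the proof of Theorem~\ref{higher}, goes back to Larsen
and Katz.

\subsection{Outline of the article}
Section~\ref{notation} fixes the notation. The codes of
Theorem~\ref{codes} are constructed in Section~\ref{construction}. The
next two sections take place in characteristic zero: we bound the
sectional genus in Section~\ref{sectional} and compute the monodromy in
Section~\ref{monodromy}. We return to finite fields in
Section~\ref{upper}, where Theorems~\ref{main} and~\ref{higher} are
proved.

\section{Context and notation}\label{notation}

On a smooth projective surface $X$, we write $K_X$ for the canonical
class, $A\cdot B$ for the intersection product and $p_a(C)$ for the
arithmetic genus of a curve $C$. Picard groups and Picard ranks are
taken over the ground field.

In Sections~\ref{sectional} and~\ref{monodromy}, we work over a field
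$\mathbf K$ of characteristic zero with trivial Brauer group. We fix a
geometrically integral surface $S\subset\P^{k-1}$ over $\mathbf K$, not
contained in a hyperplane, with $k\geq 7$, and a resolution of
singularities $\varphi:X\to S$. Let $H$ be the pullback of the
hyperplane class and $V\subset H^0(X,H)$ the $k$-dimensional space of
linear forms. We identify $\P(V)$ with a linear system on $X$. Its
general member is a smooth connected curve, whose genus we denote by
$g$. We set
\[
  \iota:=h^1(X,\O_X),\qquad \gamma:=g-\iota,\qquad e:=-K_X\cdot H .
\]

\begin{definition}
  A \emph{small pencil} on $S$ is a dominant rational map from $S$ to a
  curve, defined over $\mathbf K$, whose general fibre lies in a linear
  subspace of codimension two of $\P^{k-1}$.
\end{definition}

\section{Codes on some blowups of del Pezzo surfaces}\label{construction}

In this section we prove Theorem~\ref{codes}, whose notation we keep.
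Since $K_Y$ is primitive in the geometric Picard lattice, we have
$\Pic(Y)=\Z K_Y$. Such surfaces exist over every finite field for $d=5$
and $d=6$, and have respectively $q^2+1$ and $q^2-q+1$ rational points
\cite{bchmnrr}.

\subsection{Construction of the surface}
The class $-K_Y$ is very ample, and its singular members lie on a
hypersurface of bounded degree. Thus for $q$ large there is a smooth
curve $F\in|-K_Y|$ over $\F_q$. It has genus one. The group
$\Pic^0(F)$ has at most two generators and at least $(\sqrt q-1)^2$
elements, so it contains an element $\tau$ of order greater than $a$.

The trace map $F(\F_{q^d})\to\Pic^d(F)$ is surjective, and each of its
fibres has $(1+o(1))q^{d-1}$ elements. Only $O(q^{d/2})$ points are
defined over a smaller extension of $\F_q$. Since $d\geq3$, for $q$
large there is a closed point $P$ of degree $d$ on $F$ such that
$-K_Y|_F-P$ has class $\tau$.

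Let $X$ be the blowup of $Y$ at $P$, let $E$ be the exceptional divisor
and $A$ the pullback of $-K_Y$. We keep the letter $F$ for the strict
transform of $F$. Then
\[
  \Pic(X)=\Z A\oplus\Z E,\qquad A^2=d,\qquad E^2=-d,\qquad
  F=A-E=-K_X .
\]
We have $F^2=0$, and $\O_F(F)$ has class $\tau$. Set
\[
  H_a:=A+(a-1)F=aA-(a-1)E .
\]
Its sections are those of $-aK_Y$ which vanish to order at least $a-1$
at $P$. We compute
\[
  H_a\cdot F=d,\qquad H_a^2=d(2a-1),\qquad p_a(H_a)=d(a-1)+1 .
\]

The surface $X$ has Picard rank two. The next lemma shows that,
away from $F$, it behaves like a surface of rank one.

\begin{lemma}\label{irreducible}
  Every member of $|H_a|$ defined over $\F_q$ has the form $C+bF$,
  where $b\geq0$, the curve $C$ is irreducible over $\F_q$, and
  $p_a(C)\leq d(a-1)+1$.
\end{lemma}

\begin{proof}
  The curve $F$ is nef, and $F\cdot(xA-yE)=d(x-y)$. As $H_a\cdot F=d$,
  exactly one $\F_q$-irreducible component $C$ of the given member has
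  positive intersection with $F$, and it has multiplicity one. Any
  other component $\Gamma$ has class $xF$ for some $x\geq1$. Hence $C$
  has class $H_a-bF$ with $b\geq 0$, and $A\cdot C\geq0$ gives
  $x\leq b\leq a$.

  If $\Gamma\neq F$, these two curves are disjoint, so that $x\tau=0$.
  This contradicts the choice of $\tau$. Finally,
  $p_a(C)=d(a-b-1)+1$.
\end{proof}

\subsection{Parameters of the codes}
The Riemann--Roch theorem gives $h^0(H_a)\geq da+1$. Restriction to $F$
gives $h^0(H_a)\leq h^0(H_{a-1})+d$, and $h^0(H_1)=d+1$. Therefore
\[
  k:=h^0(H_a)=da+1,\qquad p_a(H_a)=k-d .
\]
We evaluate these sections at the rational points of $Y\setminus F$.
The zeros of a nonzero section lie on a curve $C$ as in
Lemma~\ref{irreducible}.

If $C$ is geometrically irreducible, it has at most
$q+1+(k-d)\lfloor2\sqrt q\rfloor$ rational points \cite{ap}. Otherwise
we argue as in \cite{ls,bchmnrr}. The $s\geq2$ geometric components of
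$C$ are conjugate, so each rational point lies on all of them. The
adjunction formula gives
\[
  k-d\geq p_a(C)\geq \binom s2\,\sharp C(\F_q)-(s-1),
\]
hence $\sharp C(\F_q)\leq k-d+1$, and the same bound holds. This bound
is $O(q)$, so the evaluation map is injective for $q$ large.
Theorem~\ref{codes} is proved.

\begin{proof}[Proof of Corollary~\ref{constant}]
  The lower bound is Theorem~\ref{main}. For the upper bound, take
  $d=6$ and the least $a$ with $6a+1\geq k$. Choose a subsystem of
  $|H_a|$ of projective dimension $k-1$ containing $|A|+(a-1)F$. It
  embeds $Y\setminus F$ as an open subset of a surface
  $S\subset\P^{k-1}$ of degree at most $H_a^2$. The image $\cP$ of
  $(Y\setminus F)(\F_q)$ differs from $S(\F_q)$ in $O(q)$ points, and
  \[
    \exc(\cP)\leq 2(6a-5)\sqrt q+O(1).
  \]
  We have $6a-5\leq k-1$, and $6a-5=k-6$ when $k\equiv1\bmod 6$.
\end{proof}

Table~\ref{values} compares the two bounds in some small dimensions.

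\begin{table}[!h]
  \centering
  \begin{tabular}{|c|c|c|c|c|c|c|}
    \hline
    $k$ & 7 & 11 & 13 & 16 & 19 & 25\\
    \hline\hline
    $(d,a)$ & $(6,1)$ & $(5,2)$ & $(6,2)$ & $(5,3)$ & $(6,3)$ & $(6,4)$\\
    \hline
    Theorem~\ref{codes} & 2 & 12 & 14 & 22 & 26 & 38\\
    \hline
    Theorem~\ref{main} & 2 & 10 & 14 & 20 & 26 & 38\\
    \hline
  \end{tabular}
  \bigskip
  \caption{Upper and lower bounds for $c_k$}
  \label{values}
\end{table}

\section{Surfaces with small sectional genus}\label{sectional}

We use the notation of Section~\ref{notation}, and prove the following.

\begin{theorem}\label{genus}
  If $S$ has no small pencil, then $\gamma\geq k-6$.
\end{theorem}

\subsection{Preliminaries}
We first explain how small pencils will be found.

\begin{lemma}\label{criterion}
  Suppose that $X$ carries a linear system of positive dimension, or a
  fibration over a curve, defined over $\mathbf K$, whose members have
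  degree $h$ with respect to $H$. If $h\leq k-3$, then $S$ has a small
  pencil. The same holds if $h\leq k-2$ and the general member is
  integral of geometric genus one.
\end{lemma}

\begin{proof}
  In the case of a linear system, choose a general pencil in it. By
  Stein factorization, we get a rational map to a curve whose general
  fibre is integral of degree at most $h$. Such a curve spans a
  subspace of dimension at most $h$, and at most $h-1$ if it is not
  rational.
\end{proof}

On a general $C\in\P(V)$, the divisor $H|_C$ has degree $2g-2+e$ and at
least $k-1$ independent sections. It has $g-1+e$ of them if $e>0$, and
at most $g$ otherwise. Hence
\begin{equation}\label{rr}
  k\leq g+\max(e,1).
\end{equation}

When $X$ is geometrically ruled, we use the minimal model program over
$\mathbf K$ \cite[III.2]{kollar}, with scaling by $H$.

\begin{lemma}\label{mmp}
  Assume that $X$ has negative Kodaira dimension. There exist a
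  rational number $a>0$ and a birational morphism $\pi:X\to Y$ to a
  smooth surface over $\mathbf K$ such that, with $H_Y=\pi_*H$, one of
  the following holds.
  \begin{enumerate}[(i)]
  \item The surface $Y$ has a fibration over a curve of genus $\iota$,
    with general fibre of genus zero and of degree $2a$ with respect to
    $H_Y$.
  \item The surface $Y$ is del Pezzo with Picard rank one, and
    $H_Y=-aK_Y$.
  \end{enumerate}
  Over $\overline{\mathbf K}$, write $H=\pi^*H_Y-\sum m_iE_i$, where
  the $E_i$ are the total exceptional divisors. Then $0\leq m_i\leq a$.
  For any $m$, the blowups with $m_i>m$ define an intermediate surface
  over $\mathbf K$. Finally,
  \begin{equation}\label{adj}
    2g-2\geq (a-1)e+\mu,\qquad\text{where}\quad \mu:=\sum m_i(a-m_i).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $t\geq0$ be maximal such that $H+tK_X$ is nef. This class
  vanishes on a $K_X$-negative extremal ray. If the ray is generated by
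  disjoint conjugate $(-1)$-curves, each of them has degree $t$. We
  contract them and start again. The images of $H$ and $H+tK_X$ remain
  nef, so the successive values of $t$ do not decrease. The process
  ends with (i) or (ii), and we let $a$ be the last value of $t$. It is
  positive since $H$ is big. This proves all assertions but the last.
  For that one, intersect the equality
  \[
    H+aK_X=\pi^*(H_Y+aK_Y)+\sum(a-m_i)E_i
  \]
  with $H$. Since $H_Y+aK_Y$ is nef, we get $H^2-ae\geq\mu$, and
  $H^2=2g-2+e$.
\end{proof}

\subsection{Proof of the genus bound}
Assume for a contradiction that $S$ has no small pencil and that
$\gamma\leq k-7$.

\subsubsection{Surfaces of nonnegative Kodaira dimension}
Here $e\leq0$, so \eqref{rr} gives $g\geq k-1$ and $\iota\geq6$. Since
$\chi(\O_X)\geq0$, there is a nonzero $\omega\in H^0(X,K_X)$. The
Kawamata--Viehweg theorem gives $H^1(X,K_X+H)=0$. Hence, for general
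$C\in\P(V)$, the image of $H^0(X,K_X+H)$ in $H^0(C,K_C)$ has dimension
$g-\iota=\gamma$. It contains the restriction of $\omega V$, of
dimension $k-1$. This is a contradiction.

\subsubsection{Conic bundles}
In case (i) of Lemma~\ref{mmp}, we have $2a\geq k-2$ by
Lemma~\ref{criterion}. If $\iota\geq2$, the Hurwitz formula gives
$g-1\geq2a(\iota-1)$, hence
\[
  \gamma\geq(2a-1)(\iota-1)\geq k-3 .
\]
If $\iota\leq1$, then $g\leq k-6$, and $e\geq6$ by \eqref{rr}. Now
\eqref{adj} gives $g-1\geq3(a-1)\geq \frac32k-6$. Both conclusions
contradict our assumption.

\subsubsection{Del Pezzo surfaces}
In case (ii), set $d=K_Y^2$. We have $\iota=0$, so $g\leq k-7$. By
\eqref{rr} and \eqref{adj},
\begin{equation}\label{key}
  e=da-\sum m_i\geq7,\qquad k\geq 8+\frac{(a-1)e+\mu}{2}.
\end{equation}
As $Y$ has Picard rank one and $\mathbf K$ has trivial Brauer group,
there are three possibilities: $Y$ is the plane and $3a\in\Z$; or $Y$
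is a quadric and $2a\in\Z$; or $d\leq6$ and $a\in\Z$. In all cases
\[
  k\geq (7a+9)/2 .
\]
Indeed this follows from \eqref{key} if $a\geq1$, and from $k\geq7$ if
$a\leq2/3$.

On the plane, lines have degree $3a\leq k-3$, which contradicts
Lemma~\ref{criterion}. On a quadric, plane sections have degree $4a$,
and $k>4a+2$ if $a<5$. For $d\leq6$, the inequality $e\geq7$ excludes
$a=1$. We are left with the cases
\[
  d=8,\ a\geq5\qquad\text{and}\qquad d\leq6,\ a\in\Z,\ a\geq2 .
\]

Order the multiplicities as $m_1\geq m_2\geq\cdots$, adding zeros if
necessary. Set
\[
  I:=\{i : m_i>m_d\},\qquad s:=\sum_{i\notin I}m_i .
\]
The system $|-\pi^*K_Y-\sum_{i\in I}E_i|$ is defined over $\mathbf K$.
It has positive dimension, since $\sharp I\leq d-1$ and
$h^0(-K_Y)=d+1$. Its degree is
\[
  h=da-\sum_{i\in I}m_i=e+s .
\]

\emph{First case: $m_d\leq a/2$.} If $a\geq3$, then $a-m_i\geq2$ for
$i\notin I$. Thus $\mu\geq2s$, and \eqref{key} gives $k\geq h+8$. If
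$a=2$, then $\mu\geq s$, so $k\geq8+h/2$, with $h\leq12$. This gives
$k\geq h+3$ unless $h=12$. If $h=12$, then $d=6$ and $I$ is empty, so
the general member has genus one, and $k\geq h+2$.
Lemma~\ref{criterion} applies each time.

\emph{Second case: $m_d>a/2$.} Set $u_i=a-m_i$ and $u=u_1+\dots+u_d$.
Then $u\geq e\geq7$ and $\mu>au/2$, so that
\begin{equation}\label{second}
  k>\frac{7a+9}{2}+\frac{au}{4}>5a+4 .
\end{equation}
If $d=8$, Lemma~\ref{criterion} applies to the plane sections of the
quadric. If $d\leq5$, it applies because $h\leq5a$. Let $d=6$. If
$u_1\leq1$, then $u_1,\dots,u_6$ are not all equal, since their sum is
at least $7$. Thus $1\in I$ and $h\leq5a+1\leq k-3$. If $u_1\geq2$,
then $u\geq12$, and \eqref{second} gives $k>6a+4\geq h+4$.

We have found a small pencil in every case, and Theorem~\ref{genus} is
proved.\qed

\section{Monodromy of the hyperplane sections}\label{monodromy}

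In this section we assume that $S$ has no small pencil. Geometric
statements are made over an algebraically closed extension of
$\mathbf K$. For topological ones, we embed a finitely generated field
of definition in $\CC$.

Let $U\subset\P(V)$ be the open set of smooth members. For $C\in U$,
let $\cV_C$ be the orthogonal of $H^1(X,\CC)$ in $H^1(C,\CC)$. These
spaces form a symplectic local system $\cV$ of rank $2\gamma$ on $U$.

\begin{theorem}\label{big}
  The monodromy group of $\cV$ is Zariski dense in $\Sp_{2\gamma}$.
\end{theorem}

When $S$ is smooth, this is classical. In general the complement of $U$
has components other than the dual variety of $S$, and we have to
control their effect.

\subsection{Tangent hyperplanes}
Let $X^\circ\subset X$ be a dense open set which $\varphi$ maps
isomorphically onto an open subset of $S$. For $x\in X^\circ$, let
$\Pi_x\subset\P(V)$ be the subspace of codimension three formed by the
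members singular at $x$.

Note that $S$ is not covered by lines. Indeed, it is neither a plane
nor a quadric, so only one line could pass through a general point, and
the lines would form a small pencil.

\begin{lemma}\label{line}
  For general $x$, there is a line in $\Pi_x$ all of whose members have
  an isolated singularity at $x$.
\end{lemma}

\begin{proof}
  Otherwise, the members having a multiple component through $x$ form a
  subset of codimension at most one in $\Pi_x$. Letting $x$ vary, we
  get an irreducible subvariety $Z\subset\P(V)$ of codimension at most
  three, with general member $2\Gamma+C'$, where the integral curves
  $\Gamma$ cover $X$. Differentiating a local equation of $2\Gamma+C'$
  along $Z$, we see that the tangent space to the cone over $Z$
  consists of sections vanishing on $\Gamma$. Hence $\Gamma$ is mapped
  to a plane curve, which is not a line.

  Suppose that the curves $\Gamma$ form a family of dimension at least
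  two. Those through a general point $x$ cover $S$. The plane of a
  general one is spanned by its tangent line at $x$ and by a point
  where it meets a fixed general member $\Gamma_0$ of the family. Thus
  $S$ lies in the span of the tangent plane at $x$ and of the plane of
  $\Gamma_0$. This gives $k\leq6$, which is excluded.

  The family therefore has dimension one. The members of $\P(V)$
  containing $2\Gamma$ then form a subspace of codimension at most
  four. In other words, the tangent planes to $S$ along
  $\Gamma\cap X^\circ$ lie in a subspace $\Lambda_\Gamma$ of dimension
  at most three. Consider this family together with its conjugates over
  $\mathbf K$. If only one of their members passes through a general
  point, we get a small pencil.

  So there are two of these families, possibly equal, whose general
  members meet at a general point of $S$. Take $\Gamma_1,\Gamma_2$
  general in the first one and $\Gamma'$ general in the second one. The
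  tangent line to $\Gamma'$ at such a point of $\Gamma'\cap\Gamma_i$
  lies in $\Lambda_{\Gamma_i}$. These two lines span the plane of
  $\Gamma'$, and meet at a point
  $o\in\Lambda_{\Gamma_1}\cap\Lambda_{\Gamma_2}$. It follows that
  $\Lambda_{\Gamma_1}$ and $\Lambda_{\Gamma_2}$ span $\P^{k-1}$. As
  $k\geq7$, their intersection is reduced to $o$, so $o$ lies in the
  planes of all the curves $\Gamma'$. When $\Gamma_1$ and $\Gamma_2$
  vary, the point $o$ fills a dense subset of the plane of a given
  general $\Gamma'$. Hence all these planes are equal, which is absurd.
\end{proof}

Since $S$ is not covered by lines, its dual variety $S^\vee$ is a
hypersurface. By biduality, a general member $C\in S^\vee$ has exactly
one singular point in $X^\circ$, which is a node. It has no singular
point outside $X^\circ$. Indeed, the members having one lie in the dual
varieties of finitely many curves and points, and these differ from
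$S^\vee$ by biduality again.

Let $\Delta$ be the set of vanishing cycles attached to $S^\vee$ in a
fibre of $\cV$. Up to sign it is a single orbit, since $S^\vee$ is
irreducible. By the Picard--Lefschetz formula, the monodromy group
contains the transvections defined by the elements of $\Delta$.

\begin{lemma}\label{nonzero}
  The elements of $\Delta$ are nonzero.
\end{lemma}

\begin{proof}
  Otherwise a general member of $S^\vee$ is $C_1+C_2$, with
  $C_1\cdot C_2=1$. Both components pass through a general point, so
  they move, and $C_i^2\geq0$. If $C_i^2=0$, then $H\cdot C_i=1$ and
  $S$ is covered by lines. Hence the Hodge index theorem gives
  $C_1^2=C_2^2=1$, and $S$ has degree $4$. But its degree is at least
  $k-2\geq5$.
\end{proof}

\subsection{The monodromy group}

\begin{lemma}\label{simple}
  The local system $\cV$ is irreducible.
\end{lemma}

\begin{proof}
  The Radon transform induces an equivalence between the categories of
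  perverse sheaves modulo constant ones on a projective space and on
  its dual \cite{bry}. By the decomposition theorem, $R\varphi_*\CC[2]$
  is the sum of the intersection complex of $S$, which is simple, and
  of skyscraper sheaves. The transforms of the latter are supported on
  hyperplanes. Therefore the local system with fibres $H^1(C,\CC)$ has
  at most one nonconstant irreducible constituent.

  The total space of the linear system is a projective bundle over $X$.
  By the semisimplicity and global invariant cycle theorems
  \cite[4.1--4.2]{hodge2}, the constant constituents make up exactly
  $H^1(X,\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{big}]
  By Lemmas~\ref{nonzero} and~\ref{simple}, the set $\Delta$ spans
  $\cV_C$. Join two elements of $\Delta$ when their intersection number
  is nonzero. The connected components of this graph span mutually
  orthogonal subspaces, with direct sum $\cV_C$. We call them
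  \emph{blocks}. They are permuted transitively by the monodromy, so
  they define a connected finite cover of $U$. Let $f:W\to\P(V)$ be the
  normalization of $\P(V)$ in this cover. We show that $f$ has degree
  one.

  Let $\ell\subset\Pi_x$ be a line as in Lemma~\ref{line}, and let
  $C_0\in\ell$. Choose a Milnor ball $B\subset X^\circ$ for $C_0$ at
  $x$, then a small ball $\Omega\subset\P(V)$ around $C_0$. For
  $C\in\Omega\cap U$, the images of $H_1(C\cap B,\CC)$ in $\cV_C$ form
  a local system $M$. As $\varphi$ is an immersion at $x$, a general
  pencil passing near $C_0$ morsifies the singularity. Thus $M$ is
  spanned by elements of $\Delta$. The Dynkin diagram of an isolated
  hypersurface singularity is connected \cite[\S3]{agv}, so $M$ is
  nonzero and lies in a single block.

  This block is a section of $f$ over $\Omega\cap U$. Since $W$ is
  normal, its closure is a connected component of $f^{-1}(\Omega)$,
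  mapped isomorphically onto $\Omega$. These local sections agree along
  $\ell$, because the Milnor ball of a member of $\ell$ close to $C_0$
  can be chosen inside $B$. They define an open and closed subset of
  $f^{-1}(\ell)$, mapped bijectively onto $\ell$, along which $f$ is
  \'etale. But the inverse image of a line under a finite surjective
  morphism from an irreducible variety to a projective space is
  connected \cite[Theorem 3.3.3]{laz}. Hence $f$ has degree one.

  There is thus only one block. The Lie algebra of the Zariski closure
  of the monodromy group contains the maps
  $v\mapsto\langle v,\delta\rangle\delta$ for $\delta\in\Delta$, and
  the subalgebra they generate acts irreducibly. An irreducible
  subalgebra generated by such maps is the full symplectic Lie algebra
  \cite[4.4]{weil2}.
\end{proof}

\section{Upper bounds on the minimum distance}\label{upper}

\subsection{Reduction to characteristic zero}\label{reduction}
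We prove Theorems~\ref{main} and~\ref{higher} by contradiction. In each
case, we start from a sequence of counterexamples over fields
$\F_{q_i}$ whose characteristics tend to infinity. Fix a nonprincipal
ultrafilter on the indices. The words \emph{almost all} and the symbols
$O$ and $o$ refer to it, and we drop the index $i$ when possible.

The ultraproduct $\mathbf K$ of the fields $\F_{q_i}$ has
characteristic zero. It is pseudo-finite, so its Brauer group is
trivial \cite{ax}. Geometrically integral subvarieties of $\P^{k-1}$ of
bounded degree form a bounded family over $\Z$. Hence our sequence
defines a geometrically integral variety over $\mathbf K$, which is
smooth if its terms are.

Any finite collection of data attached to this variety is defined over
a finitely generated subring $R\subset\mathbf K$. The inclusion of $R$
is induced by homomorphisms $R\to\F_{q_i}$, defined for almost all $i$.
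We may invert any nonzero element of $R$. Thus resolutions, fibrations
and open subsets specialize to almost all terms of the sequence.

We use Deligne's equidistribution theorem in the following form. Let
$U$ be smooth over $R$ with geometrically connected fibres. Let $\cV$
be a lisse $\ell$-adic sheaf on $U$ of rank $2\gamma$, pure of odd
weight $w$, with a perfect alternating pairing with values in
$\mathbf Q_\ell(-w)$. Assume that its geometric monodromy group on the
generic fibre is $\Sp_{2\gamma}$. After shrinking $\Spec R$, the same
holds on every fibre \cite[8.18.2]{esde}. The Frobenius elements at the
points $C\in U(\F_q)$, divided by $q^{w/2}$, define conjugacy classes
$\theta_C$ in the compact group $\USp_{2\gamma}$. As $q$ tends to
infinity, these classes become equidistributed for the Haar measure,
uniformly in the homomorphism $R\to\F_q$ \cite[9.6]{ks}.

\subsection{Codes from surfaces}

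\begin{proof}[Proof of Theorem~\ref{main}]
  Suppose that $\cP$ differs from $S(\F_q)$ in $o(q^2)$ points and that
  \[
    \exc(\cP)<(2(k-6)-\varepsilon)\sqrt q
  \]
  along the sequence. By the Lang--Weil estimate,
  $n=\sharp\cP=(1+o(1))q^2$. In particular the surface $S$ over
  $\mathbf K$ is not contained in a hyperplane, and we may use the
  notation of Sections~\ref{notation} and~\ref{monodromy}.

  Assume first that $S$ has a small pencil. Its base has $(1+o(1))q$
  rational points, and all but $o(q^2)$ points of $\cP$ lie on rational
  fibres contained in subspaces of codimension two. So some rational
  subspace $\Lambda$ of codimension two contains $\nu\geq(1-o(1))q$
  points of $\cP$. One of the $q+1$ hyperplanes through $\Lambda$
  contains at least $\nu+(n-\nu)/(q+1)$ points of $\cP$. Thus
  $\exc(\cP)\geq(1-o(1))q$, a contradiction.

  Hence $S$ has no small pencil. By Theorem~\ref{genus} we have
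  $\gamma\geq k-6$. By Theorem~\ref{big}, the equidistribution theorem
  applies to the $\ell$-adic version of $\cV$. Let $t$ be the trace of
  Frobenius on the first cohomology group of $X$. For $C\in U(\F_q)$,
  the trace formula gives
  \[
    \sharp C(\F_q)=q+1-t-\sqrt q\,\Tr\theta_C,\qquad
    \sharp X(\F_q)=q^2-qt+O(q).
  \]
  Choose $X^\circ$ over $\mathbf K$ and set
  $\cP^\circ=\varphi(X^\circ(\F_q))$. After shrinking $U$, each
  $C\in U$ has $O(1)$ points outside $X^\circ$. The corresponding
  hyperplane $L$ then satisfies
  \[
    \sharp(\cP^\circ\cap L)-\frac{\sharp\cP^\circ}{q}
    =-\sqrt q\,\Tr\theta_C+O(1).
  \]
  Since $\USp_{2\gamma}$ contains $-1$, a proportion of hyperplanes
  bounded away from zero satisfies
  $-\Tr\theta_C>2\gamma-\varepsilon/2$.

  It remains to pass from $\cP^\circ$ to $\cP$. Let $w$ be the
  difference of the indicator functions of $\cP$ and $\cP^\circ$. It is
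  supported on $o(q^2)$ points. For a uniformly random linear form
  $\lambda$ on $\F_q^k$, the events $\lambda(x)=0$, for
  $x\in\P^{k-1}(\F_q)$, have probability $1/q$ and are pairwise
  independent. Hence the random variable
  \[
    \sum_{\lambda(x)=0}w(x)-\frac1q\sum_x w(x)
  \]
  has second moment at most $\frac1q\sum w(x)^2=o(q)$. It is therefore
  $o(\sqrt q)$ for all but a proportion $o(1)$ of hyperplanes. We get
  \[
    \exc(\cP)\geq(2\gamma-\varepsilon/2-o(1))\sqrt q ,
  \]
  which is again a contradiction.
\end{proof}

\subsection{Codes from varieties of even dimension}
In higher dimension we replace Theorem~\ref{genus} by a computation of
moments. It gives a weaker constant, but needs no classification.

\begin{proof}[Proof of Theorem~\ref{higher}]
  Let $j$ be the largest integer such that $(2j+1)(m+1)<2k$. Then
  $j\geq0$ and $2j\geq 2k/(m+1)-3$. Set $n=\sharp X(\F_q)$. For a
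  linear form $\lambda$ vanishing at $N(\lambda)$ points of $X(\F_q)$,
  put
  \[
    Z(\lambda):=q^{-(m-1)/2}\bigl(N(\lambda)-n/q\bigr).
  \]
  Suppose that $Z(\lambda)\leq2j-\varepsilon$ for every
  $\lambda\neq0$, along a sequence as in Section~\ref{reduction}.

  Let $T\subset\F_q^k\setminus\{0\}$ be the cone over $X(\F_q)$, which
  has $(1+o(1))q^{m+1}$ elements. For a nontrivial additive character
  $\psi$ of $\F_q$, we have
  \[
    \sum_{y\in T}\psi(\lambda(y))=qN(\lambda)-n=q^{(m+1)/2}Z(\lambda).
  \]
  Let $R_l$ be the number of $l$-tuples in $T$ with sum zero, and let
  $\mathbf E$ denote $q^{-k}$ times the sum over nonzero forms. By
  orthogonality of characters,
  \[
    \mathbf E(Z^l)=q^{-l(m+1)/2}R_l+O\bigl(q^{l(m+1)/2-k}\bigr),
  \]
  where the error comes from the zero form. It is $o(1)$ for
  $l\leq2j+1$. Since $R_{2j+1}\geq0$ and $Z$ is bounded above, we get
  $\mathbf E(|Z|^{2j+1})=O(1)$. Counting the tuples made of $j$ pairs
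  of opposite vectors, we also get
  \[
    \mathbf E(Z^{2j})\geq(2j-1)!!-o(1),
  \]
  where $(2j-1)!!$ is the number of pairings of $2j$ objects. The forms
  which do not cut a smooth divisor make up a proportion $O(1/q)$. By
  H\"older's inequality, they contribute $o(1)$ to
  $\mathbf E(Z^{2j})$.

  The vanishing cohomology of the smooth sections has odd weight $m-1$.
  Let $2\gamma$ be its rank. Its geometric monodromy group is
  $\Sp_{2\gamma}$ \cite[4.4]{weil2}. For a smooth section $C$ with
  equation $\lambda$, the trace formula and the Lefschetz theorems give
  $Z(\lambda)=-\Tr\theta_C+o(1)$. By equidistribution,
  \[
    \int_{\USp_{2\gamma}}(\Tr\theta)^{2j}\,d\theta\geq(2j-1)!! .
  \]
  The integral is the dimension of the space of invariants in the
  $2j$-th tensor power of the standard representation. By classical
  invariant theory, this space is spanned by the tensors attached to
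  the pairings. They are linearly dependent if $j>\gamma$, because the
  $j$-th exterior power of the symplectic form then vanishes. Hence
  $\gamma\geq j$. Equidistribution now provides a section with
  $Z(\lambda)\geq2\gamma-o(1)>2j-\varepsilon$, a contradiction.
\end{proof}

\end{document}
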